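# Equation of state of a laser cooled gas with the full shadow force

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the equation of state of an optically thin gas in a six-beam magneto-optical trap, without assuming a density profile, spherical symmetry or hydrostatic equilibrium. The non-conservative force due to beam attenuation is kept in full, instead of being absorbed into an effective charge. We prove algebraic upper and lower bounds on the compressibility factor at every temperature, and find its exact behaviour at both ends of the crossover from the ideal gas to the multiple scattering regime. Both limits correct the water-bag formula of Rodrigues *et al.* The large-cloud law is stable when the ratio of the reabsorption and absorption cross sections exceeds 7/3. This threshold is sharp: below it, a tetrahedral deformation on the scale of the Debye length grows to macroscopic size.

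---

The equation of state of a trapped gas can be read from its size, because the virial of the confining force plays the role of pressure times volume [1]. In thermal equilibrium, as in a non-neutral plasma [2], it follows from a free energy. A gas driven by non-conservative forces has no such variational principle. It may sustain currents, change shape or never become stationary.

A large magneto-optical trap (MOT) is a system of the second kind. Rescattered photons produce a Coulomb-like repulsion [3], while attenuation of the beams produces an attractive *shadow* force [4]. The two are usually merged into one effective charge. This leads to a generalized Lane-Emden equation [5], which Rodrigues *et al.* fitted to measured profiles [6] and which was recently applied to caesium [7]. To explain their fits, Rodrigues *et al.* derived an equation of state by assuming a uniform sphere, the *water-bag* profile.

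The merging is an uncontrolled approximation, since the shadow force is not a gradient [8]. It obstructs isothermal hydrostatic solutions [9], and its dynamics has been analysed mainly in two dimensions [10]. In three dimensions, uniform zero-temperature equilibria are known [3,11]. Simulations by Gaudesius *et al.* show, however, that ellipsoidal clouds give way to four-lobed ones near resonance, and those authors leave open whether an analytical treatment is viable [12].

In this Letter, we obtain the equation of state with the full shadow force at finite temperature, and determine when it is stable.

We use the standard overdamped model [8], with an isotropic spring constant $\kappa$, friction coefficient $\alpha$ and uniform temperature $T$. Six equal beams have total intensity $I_0$, and the optical depth is small. The density obeys

$$
\alpha\,\partial_t n=\nabla\cdot\Big\{k_BT\,\nabla n+\kappa\mathbf r\,n-\frac{\sigma_LI_0}{c}\,n\,\big(\sigma_R\mathbf E[n]-\sigma_L\mathbf A[n]\big)\Big\},\tag{1}
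$$

$$
\mathbf E[n]=\int\frac{\mathbf r-\mathbf r'}{4\pi|\mathbf r-\mathbf r'|^3}\,n(\mathbf r')\,d^3r',\qquad A_i[n]=\frac16\int \operatorname{sgn}(x_i-x_i')\,n\,dx_i' .
$$

The last integral runs along the line through $\mathbf r$ parallel to axis $i$. Here $\sigma_L$ and $\sigma_R$ are the absorption and reabsorption cross sections. Since $\nabla\cdot\mathbf E=\nabla\cdot\mathbf A=n$, the usual approximation replaces $\mathbf A$ by $\mathbf E$, leaving only $Q=(\sigma_R-\sigma_L)\sigma_LI_0/c$. The full problem also depends on

$$
\rho=\sigma_R/\sigma_L>1 .
$$

The water-bag of $N$ atoms has density $n_0=3\kappa/Q$ and radius $R=(3N/4\pi n_0)^{1/3}$. We define the compressibility factor and the interaction parameter by

$$
Z=\frac{\kappa\langle r^2\rangle}{3k_BT},\qquad \xi=\frac{\kappa R^2}{5k_BT}\propto N^{2/3}.
$$

In these variables, the pressure $P=n_0k_BT+Qn_0^2R^2/15$ and the exponent derived in Ref. [6] read

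$$
Z=1+\xi,\qquad \gamma=1+\frac{d\ln Z}{d\ln N}=1+\frac{2\xi/3}{1+\xi}.\tag{2}
$$

We treat these as relations for the whole cloud. The local kinetic pressure in Eq. (1) is always $nk_BT$.

Throughout, a solution means a smooth, rapidly decaying solution of Eq. (1) with $n\le n_0$ initially. This bound is preserved in time, and every steady state satisfies it. We write $\overline Z$ for any limit point of the long-time averages of $Z$. The following three results are proved in the Supplemental Material.

**(I) The whole crossover.** *For all $\rho>1$ and $\xi>0$, every solution satisfies*

$$
Z_0\le\liminf_{t\to\infty}Z\le\limsup_{t\to\infty}Z\le Z_1,
$$

*where $Z_0>1$ and $Z_1>\xi$ are determined by*

$$
Z_0(Z_0-1)^2=\xi^3,\qquad Z_1=1+\xi+\frac{\xi}{\rho-1}\Big(1-\frac{\xi^2}{Z_1^2}\Big).\tag{3}
$$

*One has $Z_0>\xi+2/3$ and, for $\rho>3$, $Z_1\le\xi+(\rho-1)/(\rho-3)$. Moreover, all steady states obey*

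$$
Z=1+\frac{5\sqrt5}{6\sqrt\pi}\,\xi^{3/2}\,[1+o(1)],\qquad \xi\to0 .\tag{4}
$$

**(II) Large clouds.** *For $\rho>7/3$ there are $\epsilon,C>0$, depending only on $\rho$, with the following property. For large $\xi$, every solution with $Z(0)\le(1+\epsilon)\xi$ eventually stays below $\xi+C$. Uniformly over these solutions,*

$$
\overline Z=\xi+\frac23+o(1),\qquad \xi\to\infty .\tag{5}
$$

*For $\rho\ge3$ the same holds without any condition on $Z(0)$.*

**(III) Sharpness.** *For $1<\rho<7/3$ there are $\epsilon,C>0$, depending only on $\rho$, with the following property. For every large $\xi$, there is an initial state with $Z\le\xi+C$ whose evolution reaches $Z=(1+\epsilon)\xi$ within a time $C(\alpha/\kappa)\ln\xi$.*

Equation (2) thus has the wrong power of $\xi$ for small clouds and the wrong thermal term for large ones. The curve $Z_0(\xi)$ repairs both defects with no adjustable parameter. It reproduces Eq. (5), and it reproduces Eq. (4) with coefficient 1 in place of 1.05. Its exponent is

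$$
\gamma_0=1+\frac{2(Z_0-1)}{3Z_0-1}.
$$

The cubic for $Z_0$ has the form of the approximate rms envelope equation of beam physics [13], and for purely Coulomb forces Eqs. (4) and (5) are what equilibrium theory predicts. What is new is that the cubic is a rigorous bound for the driven system, that the two limits survive the non-conservative force, and that the second has a sharp stability threshold. The effective charge $Q$ carries no information about this threshold.

The origin of the number 7/3 is visible in a linear calculation at $T=0$. Inside the water-bag the total force vanishes. Displace its surface by $h$ along the outward normal $\boldsymbol\nu$, and let $\mathcal R_i$ be the reflection $x_i\to-x_i$. On each chord parallel to axis $i$, the shadow force pulls towards the midpoint of the chord, which moves by $(h-h\circ\mathcal R_i)/2\nu_i$. Hence

$$
-\boldsymbol\nu\cdot\delta\mathbf A=\frac{n_0}{6}\sum_i\,(h-h\circ\mathcal R_i).\tag{6}
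$$

Let $h$ be a spherical harmonic of degree $l\ge1$, odd under $p$ of the reflections and even under the others. Then $l-p$ is even and nonnegative. The right side of Eq. (6) is $n_0ph/3$, while the surface layer gives $\boldsymbol\nu\cdot\delta\mathbf E=-n_0lh/(2l+1)$. Both perturbations are divergence-free inside, so the density stays uniform. Restoring the atomic mass $m$, we find

$$
m\ddot h+\alpha\dot h=-\frac{3\kappa}{\rho-1}\Lambda_{lp}\,h,\qquad \Lambda_{lp}=\frac{\rho\,l}{2l+1}-\frac p3 .\tag{7}
$$

For $\rho\to\infty$ these are the surface modes of a plasma sphere [2]. As $\rho$ decreases, the first stiffness to change sign is $\Lambda_{33}=3\rho/7-1$, whatever the friction. It belongs to the tetrahedral deformation $h\propto xyz$.

This mode fills four alternate octants and depletes the other four, which is the pattern reported in Ref. [12]. Those simulations include saturation, finite optical depth and an anisotropic trap, so the comparison is qualitative. Both sides of the threshold appear accessible. Romain *et al.* measured $\rho\simeq2.2$, $3.2$ and $4.9$ at large detuning for three intensities, and values between 1 and 2 near resonance [11].

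In conclusion, we have bounded the equation of state of a laser cooled gas across the whole crossover, found both of its limits, and located the point at which the large-cloud law loses stability. These are statements about Eq. (1), and we have not refitted experimental data. The proofs leave open the marginal case $\rho=7/3$, the fate of strongly deformed initial clouds for $7/3<\rho<3$, and the final state below threshold. Measuring the octant populations while tuning $\rho$ would test the mechanism directly.

## Supplemental Material

Here we prove results (I)–(III). We use the rearrangement method of Talenti and its parabolic version [14]. Craig, Kim and Yao combined rearrangement with the second moment for a gradient flow with Newtonian attraction [15]. Reducing a density near a ball to a function on the sphere is an idea from work on the stability of Riesz's inequality [16].

We measure lengths in units of $R$ and time in units of $\alpha/3\kappa$. With $\theta=n/n_0$ and $\lambda^2=1/(15\xi)$, so that $\lambda$ is the Debye length, Eq. (1) becomes

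$$
\partial_t\theta=\nabla\cdot(\lambda^2\nabla\theta-\theta\mathbf F),\qquad \mathbf F=-\frac{\mathbf r}{3}+\frac{\rho\mathbf E[\theta]-\mathbf A[\theta]}{\rho-1}.
$$

The mass is $V=4\pi/3$, and $\nabla\cdot\mathbf F=\theta-1$. At a spatial maximum, $\partial_t\theta\le\theta(1-\theta)$. Hence $\theta\le1$ is preserved, and it holds in steady states.

Let $B$ be the unit ball and $\mu=\theta-1_B$. Write $\mathbf s$ for the coordinates transverse to axis $i$, and $\theta'$ for $\theta$ at the primed point. Define

$$
J=\int r^2\theta,\qquad u=\iint\frac{\theta\theta'}{8\pi|\mathbf r-\mathbf r'|},\qquad w_i=\frac14\int d^2s\iint|x_i-x_i'|\,\theta\theta'\,dx_i\,dx_i',
$$

and $w=\frac13\sum_iw_i$. Since $u$ is the average of $w_i$ over all directions of the axis, $u=w$ for radial densities. For the ball, $J_B=4\pi/5$ and $u_B=w_B=4\pi/15$. The excess moment is

$$
D=J-J_B=\int|r^2-1|\,|\mu|=12\pi\lambda^2(Z-\xi)=J_B(Z/\xi-1).
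$$

Multiplying the evolution equation by $r^2$ and symmetrizing the double integrals gives the virial identity

$$
\dot D=8\pi\lambda^2-\frac{2G}{\rho-1},\qquad G=\frac{\rho-1}{3}J-\rho u+w .\tag{S1}
$$

**Exact decomposition of the virial.** The potential of $B$ is $\frac12-\frac{r^2}{6}+g$, where $g=0$ inside and $g=(r-1)^2(r+2)/6r$ outside. Therefore

$$
u=u_B-\frac D6+u[\mu]+\int g\theta,\qquad u[\mu]\ge0 .\tag{S2}
$$

For the shadow term, let $z$ be the coordinate along axis $i$. Put $b(\mathbf s)=\int\theta\,dz$, and $a=\sqrt{1-s^2}$ for $s<1$. Writing the distance between two points as the integral of $\theta+(1-\theta)$ between them gives

$$
w_i=\int\frac{b^3}{12}\,d^2s+S_i,\qquad S_i=\frac12\int d^2s\iiint_{z<z'<z''}\theta\,(1-\theta')\,\theta''\ge0 .
$$

We introduce two more nonnegative quantities,

$$
X_i=\int_{s<1}\frac{(b-2a)^2(b+4a)}{12}\,d^2s,\qquad Y_i=\int_{s>1}\Big[\frac{b^3}{12}+b(s^2-1)\Big]d^2s .
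$$

Expanding shows that $X_i+Y_i=\int[b^3/12+b(s^2-1)]\,d^2s+2w_B$. The three values of $s^2$ at a point add up to $2r^2$, and $V=5w_B$. Thus

$$
w=w_B-\frac{2D}{3}+\frac13\sum_i(S_i+X_i+Y_i),\tag{S3}
$$

$$
G=\frac{\rho-2}{2}D-\rho u[\mu]-\rho\int g\theta+\frac13\sum_i(S_i+X_i+Y_i).\tag{S4}
$$

These computations show that any nonnegative density with mass $V$ and $J=J_B$ has $u\ge u_B$ and $\frac13\sum_i\int b^3/12\ge w_B$, even if it exceeds 1. A mass-preserving dilation then yields

$$
u\ge u_B(J_B/J)^{1/2},\qquad w\ge w_B(J_B/J)^2 .\tag{S5}
$$

**Proof of (I).** Let $\theta^*$ be the radially decreasing rearrangement of $\theta$, and mark its functionals with a star. Let $k(r)$ be its mass within radius $r$, and $v=4\pi r^3/3$. Rearrangement lowers $J$ and, by Riesz's inequality, raises $u$ [17]. Since $k\le\min(v,V)$,

$$
u\le u^*=\int_0^\infty\frac{k^2}{8\pi r^2}\,dr\le u_B .
$$

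Equations (S1) and (S5) now give

$$
\tfrac32\dot Z\le1+\xi-Z+\frac{\xi}{\rho-1}\Big(1-\frac{\xi^2}{Z^2}\Big).
$$

The right side is concave in $Z$, positive at $Z=\xi$ and negative for large $Z$. Hence $\limsup Z\le Z_1$. The bound on $Z_1$ for $\rho>3$ follows from $1-\xi^2/Z^2\le2(Z-\xi)/\xi$.

For the lower bound we use two standard facts, valid almost everywhere [14]. First, $\partial_tk$ is the integral of $\partial_t\theta$ over a set of volume $v$ on which $\theta$ is largest. Second, by the isoperimetric inequality, the integral of $\nabla^2\theta$ over that set is at most $4\pi r^2\partial_r\theta^*$. On the boundary of the set, $\theta$ equals the constant $\theta^*(r)$, so the drift enters only through $\nabla\cdot\mathbf F$:

$$
\partial_tk\le4\pi r^2\lambda^2\,\partial_r\theta^*+\theta^*(v-k).\tag{S6}
$$

Using $J^*=\int2r(V-k)\,dr$ and $u^*=\int rk\theta^*dr$, we obtain $\dot J^*\ge8\pi\lambda^2-\frac23J^*+2u^*$. With Eq. (S5),

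$$
\tfrac32\dot Z^*\ge1-Z^*+\xi\,\frac{u^*}{u_B}\ge1-Z^*+\frac{\xi^{3/2}}{\sqrt{Z^*}} .\tag{S7}
$$

Thus $\liminf Z\ge\liminf Z^*\ge Z_0$. Also $Z_0>\xi+2/3$, because $(Z_0-\frac23)^3-\xi^3=Z_0/3-8/27>0$.

For Eq. (4), take a steady state and rescale it to a probability density $f$, with length unit $\sqrt3\lambda$. Let $f_G$ be the standard Gaussian, for which $u_G=w_G=1/(8\pi^{3/2})$. With $c_0=5\sqrt5/(6\sqrt\pi)$, Eqs. (S7) and (S1) give

$$
\frac{u[f^*]}{u_G}\le\frac{Z-1}{c_0\xi^{3/2}}=\frac{\rho u[f]-w[f]}{(\rho-1)u_G}.\tag{S8}
$$

By Eq. (S6), $f^*/f_G$ is nondecreasing in $r$. So $f^*$ has no more mass than $f_G$ in any centred ball. This majorization implies $u[f]\le u_G$ and $\int f\ln f\le\int f_G\ln f_G$. The first inequality gives $Z\to1$ as $\xi\to0$, and the second gives $\int f\ln(f/f_G)\le\frac32(Z-1)\to0$.

By Pinsker's inequality $f\to f_G$ in $L^1$, and hence $f^*\to f_G$ as well. Fatou's lemma gives $\liminf w[f]\ge u_G$ and $\liminf u[f^*]\ge u_G$. The middle term of Eq. (S8) therefore tends to 1, which completes the proof of (I).

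**The virial near the water-bag.** Results (II) and (III) rest on an estimate that separates deformation of the surface from its thermal broadening. Let $\psi=(105/4\pi)^{1/2}xyz\,\zeta(r)$, where $\zeta$ is smooth, equals 1 for $r\le2$ and vanishes for $r\ge3$. Then $\psi$ has unit $L^2$ norm on the unit sphere. For fixed $0<\eta<1/2$, define

$$
M=\int\psi\theta,\qquad e(\tau)=\int_{\theta>\tau}(1-\theta),\qquad L=\frac1{4\pi}\int_\eta^{1-\eta}\frac{e(\tau)^2}{(1-\tau)^2}\,d\tau,
$$

$$
\Lambda_T=\frac{\rho-1}{2},\qquad \Lambda'=\frac49\min\Big(\rho,\frac73\Big)-1 .
$$

We claim that, as $D\to0$, uniformly over densities $0\le\theta\le1$ of mass $V$,

$$
\begin{aligned}
M^2+L&\le D+o(D),\\
G&\ge\Lambda_{33}M^2+\Lambda_TL+\Lambda'(D-M^2-L)-o(D).
\end{aligned}\tag{S9}
$$

We need three one-dimensional facts. Let $0\le f(y)\le1$ on an interval containing 0. Put $\nu=f-1_{y<0}$, $K=2\iint_{y<y'}(1-f)f'$ and $e_f(\tau)=\int_{f>\tau}(1-f)$, where $f'=f(y')$. Then

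$$
2\int y\nu=\Big(\int\nu\Big)^2+K,\qquad \Big(\int|\nu|\Big)^2\le4\int y\nu,\qquad K\ge\int_0^1\frac{e_f^2\,d\tau}{(1-\tau)^2}.\tag{S10}
$$

The first follows by splitting $K$ according to the signs of $y$ and $y'$. The second follows from $(\int|\nu|)^2\le2\int|y||\nu|$ on each half-line. In the third, the right side equals $\iint\min(f,f')[1-\max(f,f')]$ over all pairs, which is at most $K$.

To prove Eq. (S9), it suffices to take any sequence with $D\to0$ and prove it along a subsequence. Split $\mu=\mu_1+\mu_2$ and $D=D_1+D_2$, where the index 1 refers to the shell $|r-1|\le\delta=D^{1/3}$ and the index 2 to its complement. Then $\|\mu_2\|_1\le D^{2/3}$. Note also that a region $U$ contributes at most $\tau^{-1}\int_U|\mu|$ to $e(\tau)$.

*(i) Rays.* In the shell, on the ray with direction $\boldsymbol\omega$, use $y=(r^3-1)/3$. Then $r^2-1=2y[1+O(\delta)]$. By Eq. (S10), $H(\boldsymbol\omega)=\int|\mu_1|\,dy$ has norm $O(\sqrt D)$ in $L^2$ of the sphere. In particular $\|\mu\|_1=O(\sqrt D)$.

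Along a subsequence, $D^{-1/2}\int\mu_1dy$ converges weakly in $L^2$ to some $h(\boldsymbol\omega)$. Then $\mu/\sqrt D$ converges to the surface density $h$ against bounded continuous functions. So $h$ has zero mean and $M/\sqrt D\to\int h\psi\,d\omega$. Integrating the first and third relations of Eq. (S10) over $\boldsymbol\omega$ and using Cauchy-Schwarz gives

$$
D_1\ge D\|h\|^2+L-o(D).\tag{S11}
$$

This proves the first line of Eq. (S9).

*(ii) Coulomb term.* We have $u[\mu_2]\le C\|\mu_2\|_1^{5/3}=o(D)$. Since $\sqrt u$ is a norm, $\mu_2$ can be dropped. In the shell, $|\mathbf r-\mathbf r'|\ge|\boldsymbol\omega-\boldsymbol\omega'|/2$, so pairs with $|\boldsymbol\omega-\boldsymbol\omega'|<\varepsilon$ contribute at most $C\varepsilon\|H\|^2$. With these pairs smoothly cut off, the kernel is continuous and we may pass to the limit. Let $h_{lp}$ be the component of $h$ of degree $l$ with $p$ odd parities. Letting $\varepsilon\to0$ gives

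$$
\frac{u[\mu]}{D}\to\sum_{l,p}\frac{\|h_{lp}\|^2}{2(2l+1)} .
$$

*(iii) Column densities.* Put $q=b-2a\ge-2a$. The integrand of $X_i$ is $aq^2/2+q^3/12\ge aq^2/3$. For a continuous $\varphi(\mathbf s)$ with compact support in $s<1$,

$$
\frac{aq^2}{2}+\frac{q^3}{12}\ge\sqrt D\,\varphi q-\frac{D\varphi^2}{2a}-O(D^{3/2}).
$$

This is immediate if $|q|>3\sqrt D|\varphi|/a$, and otherwise $q^3=O(D^{3/2})$.

Let $h_i^{\rm e}$ be the part of $h$ even under $\mathcal R_i$. Since $d\omega=d^2s/a$ on each hemisphere, $D^{-1/2}\int\varphi q\to\int2\varphi h_i^{\rm e}\,d^2s/a$. Letting $\varphi$ approximate $2h_i^{\rm e}$ gives $\liminf X_i/D\ge\|h_i^{\rm e}\|^2$. Consequently

$$
\sum_iX_i\ge D\sum_{l,p}(3-p)\|h_{lp}\|^2-o(D).
$$

*(iv) Broadening along the beams.* Fix a small $\varepsilon$. Call a line parallel to axis $i$ regular if $a\ge\varepsilon$ and $\int|\mu_2|\,dz\le\varepsilon^2$. For small $D$, such a line crosses the shell in two segments, labelled $\pm$ and oriented outwards. They are separated by a core of mass at least $2a(1-\varepsilon)$.

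In $S_i$, keep only the triples with one end point in the core and the other two points in the same segment. This gives

$$
S_i\ge\frac{1-\varepsilon}{2}\int_{\rm reg}a\,(K_++K_-)\,d^2s\ge\frac{1-\varepsilon}{8\pi}\int_\eta^{1-\eta}\frac{e_{\rm reg}^2\,d\tau}{(1-\tau)^2},
$$

where $e_{\rm reg}$ is the contribution of these segments to $e$. The last step uses Eq. (S10), Cauchy-Schwarz and $2\int_{s<1}d^2s/a=4\pi$.

The other lines carry little of $\mu_1$. Those with $a<\varepsilon$ or $s\ge1$ meet the shell in the band $|\omega_i|\le2\varepsilon$, where $\int|\mu_1|\le C\sqrt\varepsilon\,\|H\|$. The remaining irregular lines cover a transverse area of at most $D^{2/3}/\varepsilon^2$. On them $|r^2-1|\ge\varepsilon\big||z|-a\big|$, so Eq. (S10) gives $\int(\int|\mu_1|dz)^2d^2s\le CD/\varepsilon$. By Cauchy-Schwarz they carry $o(\sqrt D)$.

Thus $e-e_{\rm reg}\le C\sqrt{\varepsilon D}+o(\sqrt D)$ for $\tau\ge\eta$. Letting $\varepsilon\to0$ after $D\to0$ gives $S_i\ge L/2-o(D)$.

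*(v) Distant atoms.* In the shell $g\le C\delta|r^2-1|$, so that part of $\int g\theta$ is $o(D)$. Next, $\sum_iY_i\ge\int\theta\,(2r^2-3)_+$. In Eq. (S4), the weight multiplying $(r^2-1)\theta$ for $r>1+\delta$ is therefore at least

$$
\frac{\rho-2}{2}-\frac{\rho g}{r^2-1}+\frac{(2r^2-3)_+}{3(r^2-1)}\ \ge\ \frac\rho3-1+\frac{\rho}{6r^2}+\frac{(2r^2-3)_+}{3r^2}.
$$

The right side increases with $\rho$. For $\rho\le6$ it is at least $4\rho/9-1$, because $\rho/6r^2=\rho/9-\rho(2r^2-3)/18r^2$. Hence it is always at least $\Lambda'$. For $r<1-\delta$, the weight of $|r^2-1||\mu|$ is $(\rho-2)/2\ge\Lambda'$.

Inserting (ii)–(v) into Eq. (S4) yields

$$
G\ge D\sum_{l,p}\Lambda_{lp}\|h_{lp}\|^2+\Lambda_TL+\frac{\rho-2}{2}\big(D_1-D\|h\|^2-L\big)+\Lambda'D_2-o(D).
$$

By Eq. (S11), we may replace $(\rho-2)/2$ by $\Lambda'$. The sector $l=p=3$ is spanned by $\psi$. In all other sectors, $\Lambda_{lp}$ is at least $(\rho-1)/3$ for $p\le1$, at least $2\rho/5-2/3$ for $p=2$, and at least $5\rho/11-1$ for $p=3$. Each of these exceeds $\Lambda'$, which proves Eq. (S9).

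**Proof of (II).** For $\rho>7/3$ we have $0<\Lambda:=\min(\Lambda_{33},\Lambda')<\Lambda_T$, and Eq. (S9) gives

$$
G\ge\Lambda D+(\Lambda_T-\Lambda)L-o(D).\tag{S12}
$$

So $G\ge\Lambda D/2$ whenever $D$ is below some $D_0(\rho)$. By Eq. (S1), for small $\lambda$ the region $D\le D_0$ is invariant, and in it

$$
\limsup_{t\to\infty}D\le8\pi(\rho-1)\lambda^2/\Lambda .\tag{S13}
$$

This is the first assertion, with $\epsilon=D_0/J_B$. For $\rho\ge3$, Eq. (3) gives $Z_1/\xi\to1$ as $\xi\to\infty$, so by (I) every solution enters this region.

To find the constant in Eq. (5), we need a lower bound on $\overline L$. We take time averages along a sequence of windows for which $\overline D$ and the monotone function $\bar e(\tau)$ converge, as Helly's theorem permits. Further subsequences are taken as needed. Let $\varphi\ge0$ be smooth with compact support in $(0,1)$, and let $\Psi''=\varphi$ with $\Psi=0$ near zero. Integration by parts gives

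$$
\frac d{dt}\int\Psi(\theta)=-\lambda^2\int\varphi(\theta)|\nabla\theta|^2+\int_0^1\varphi(\tau)\,\tau e(\tau)\,d\tau ,
$$

and the left side averages to zero.

By Eq. (S13), at late times the set $\{\theta>\tau\}$ has volume at least $V-O(\lambda)/(1-\tau)$. Its perimeter is therefore at least $4\pi-o(1)$ as $\lambda\to0$, locally uniformly in $\tau$. The coarea formula and Cauchy-Schwarz give

$$
[4\pi-o(1)]^2\Big(\int\varphi\Big)^2\le\overline{\int\varphi(\theta)|\nabla\theta|^2}\;\;\overline{\int\varphi(\theta)}=\frac1{\lambda^2}\int\varphi\,\tau\bar e\,d\tau\int\varphi\,\frac{-d\bar e}{1-\tau}.
$$

Concentrating $\varphi$ at a point where $\bar e$ is differentiable yields

$$
-\frac{d(\bar e^2)}{d\tau}\ge[32\pi^2-o(1)]\,\lambda^2\,\frac{1-\tau}{\tau}.
$$

We integrate up to a level close to 1, noting that jumps of $\bar e$ have the favourable sign. This gives $\bar e^2\ge32\pi^2\lambda^2(\tau-1-\ln\tau)-o(\lambda^2)$ on $[\eta,1-\eta]$. Since $\overline{e^2}\ge\bar e^2$,

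$$
\overline L\ge8\pi\lambda^2\int_\eta^{1-\eta}\frac{\tau-1-\ln\tau}{(1-\tau)^2}\,d\tau-o(\lambda^2).
$$

As $\eta\to0$, the integral tends to $\sum_{j\ge2}1/[j(j-1)]=1$.

Finally, Eq. (S1) gives $\overline G=8\pi\lambda^2\Lambda_T$. Average Eq. (S12), using Eq. (S13) for the error term, and let $\lambda\to0$ and then $\eta\to0$. The terms in $\Lambda_T$ cancel, leaving $\overline D\le8\pi\lambda^2+o(\lambda^2)$. This is $\overline Z\le\xi+2/3+o(1)$, and (I) supplies the opposite inequality.

**Proof of (III).** Let $1<\rho<7/3$ and $\lambda\le1$. We evaluate

$$
\dot M=\int\theta\,(\lambda^2\nabla^2\psi+\mathbf F\cdot\nabla\psi)
$$

for small $D$. The mass in $r>2$ is at most $D/3$. Hence the diffusion term is $O(D)$ and the trap term is $-M+O(D)$.

The shadow term along axis $i$ is proportional to

$$
\int d^2s\iint\operatorname{sgn}(z-z')\,[\partial_z\psi(z)-\partial_z\psi(z')]\,\theta\theta' .
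$$

In $r\le2$, $\partial_z\psi$ does not depend on $z$. The integrand therefore vanishes unless one point has $r>2$ and the other has $r\le3$. Since $\theta\le1$, this term is $O(D)$.

The Coulomb term is

$$
\int\theta\,\mathbf E\cdot\nabla\psi=\frac12\iint\theta\theta'\,\mathcal K,\qquad \mathcal K=\frac{(\mathbf r-\mathbf r')\cdot[\nabla\psi(\mathbf r)-\nabla\psi(\mathbf r')]}{4\pi|\mathbf r-\mathbf r'|^3}.
$$

Insert $\theta=1_B+\mu$. The term without $\mu$ vanishes by symmetry. The quadratic term is $O(\|\mu\|_1^{5/3})=O(D^{5/6})$, because $|\mathcal K|\le C/|\mathbf r-\mathbf r'|$. By Green's identity, $\int_B\mathcal K\,d^3r'$ equals $(1-\frac37)\psi$ in $B$ and $(r^{-3}-\frac37r^{-7})\psi$ for $1\le r\le2$. It is bounded elsewhere, so the linear term is $\frac47M+O(D)$. Altogether,

$$
\dot M=\Gamma M+O(D^{5/6}),\qquad \Gamma=\frac{7-3\rho}{7(\rho-1)}=-\frac{\Lambda_{33}}{\rho-1}>0 .\tag{S14}
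$$

Put $\Gamma'=-\Lambda'/(\rho-1)$, which is smaller than $\Gamma$ because $4/9>3/7$. Since $\Lambda_T\ge\Lambda'$, Eqs. (S1) and (S9) give

$$
\dot D\le8\pi\lambda^2+2\Gamma M^2+2\Gamma'(D-M^2)+o(D).
$$

Whenever $D=2M^2$, it follows that

$$
\frac d{dt}(D-2M^2)\le8\pi\lambda^2-2(\Gamma-\Gamma')M^2+o(M^2).
$$

Choose $D_0$ small and $C_1$ large, both depending only on $\rho$. The right side is then negative for $M\ge C_1\lambda$ and $D\le D_0$. Also, Eq. (S14) gives $\dot M\ge\Gamma M/2$ whenever $M>0$ and $D\le\min(2M^2,D_0)$.

A solution that starts with $M\ge C_1\lambda$ and $D<2M^2$ therefore keeps both properties until $D=D_0$. Meanwhile $M$ grows exponentially, and $M^2\le D+o(D)$. So $D=D_0$ is reached in a time $O(\ln\lambda^{-1})$.

It remains to exhibit such an initial state. The uniform cloud $r^3\le1+3\beta\psi(\boldsymbol\omega)$ has mass $V$, $M=\beta$ and $D=\beta^2+O(\beta^4)$. Take $\beta=2C_1\lambda$ and smooth the edge slightly. This state has $Z-\xi=D/(12\pi\lambda^2)=O(1)$, and it evolves to $Z=(1+D_0/J_B)\xi$. This proves (III).
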